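\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Uniqueness theorems in normed algebras]
{Uniqueness theorems for topological graph algebras and Cuntz-Pimsner algebras in arbitrary normed algebras}
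\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Cuntz-Krieger and the gauge-invariant uniqueness theorems to representations in arbitrary normed algebras, with no continuity assumption. In particular, a topological graph is topologically free if and only if the $C^*$-norm is the smallest $*$-algebra norm on the algebra generated by its compactly supported functions. A corresponding result holds for every $C^*$-correspondence.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

The aim of this paper is to remove from the uniqueness theorems of Katsura \cite{Ka1} the assumption that the representation takes place in a $C^*$-algebra. For a topological graph $E=(E^0,E^1,d,r)$, let $\cO_c(E)$ be the dense $*$-subalgebra of $\cO(E)$ generated by $C_c(E^0)$ and $C_c(E^1)$. We prove that $E$ is topologically free if and only if
\begin{equation}\label{main}
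\|x\|^2\le\|\rho(x^*)\|\,\|\rho(x)\|
\end{equation}
for all $x\in\cO_c(E)$ and every homomorphism $\rho$ from $\cO_c(E)$ to a normed algebra which is injective on $C_c(E^0)$ (Theorem \ref{CKUT}). The map $\rho$ need not be continuous or respect an involution. When $\rho$ comes from a Cuntz-Krieger $E$-pair, \eqref{main} says that $\rho$ is isometric, which is the Cuntz-Krieger uniqueness theorem \cite[Theorem 5.12]{Ka1}.

That theorem, which goes back to \cite{Cu,CK}, has been developed in two directions. The first enlarges the class of algebras to topological quivers \cite{MT} and to Cuntz-Pimsner algebras \cite{CKO,ET}, always for $*$-representations. The second concerns Banach algebras. Spatial representations on $L^p$-spaces were shown to have a unique norm by Phillips \cite{Ph} for Leavitt algebras and by Corti\~nas and Rodr\'iguez \cite{CR} for simple Leavitt path algebras. Gardella and Tinghammar \cite{GT} proved an injectivity theorem for such representations under Condition L. Bardadyn, Kwa\'sniewski and McKee \cite{BKM} proved the ideal intersection property for reduced Banach algebras of topologically free Hausdorff \'etale groupoids. In these settings the range projections of all paths are contractive, so one can cut an element down by long non-returning paths as in \cite{Cu,Ka1}. For an arbitrary norm, a path of length $n$ may have exponentially large norm, and this argument gives nothing. To our knowledge \eqref{main} is new even for the Leavitt algebra $L_2$. It can be seen as an analogue of Kaplansky's theorem \cite{Kp} on the minimality of the supremum norm.

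We obtain two further results. For an arbitrary graph, \eqref{main} holds as soon as a single gauge automorphism of infinite order is bounded, with no bound on its powers (Theorem \ref{GIUT}). For an arbitrary $C^*$-correspondence, uniqueness among $*$-representations is equivalent to \eqref{main} for all normed representations of the natural dense subalgebra of the Cuntz-Pimsner algebra (Theorem \ref{CP}).

Section \ref{pairs} sets up a common framework. In Section \ref{cont} we reduce to bounded homomorphisms, using gliding hump arguments in the manner of Bade and Curtis \cite{BC}. In Section \ref{loops} we bound the Fourier coefficients of analytic polynomials. There a dimension count produces test vectors of only logarithmic length. In Section \ref{outer} we deduce \eqref{main} by following an outer factorization of $\lambda-y$ as $\lambda$ decreases to $\|y\|$. Sections \ref{graphs} and \ref{pimsner} contain the main theorems.

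We follow \cite{Ka1} for topological graphs, and omit the injective maps $t^0,t^1$ from the notation. All algebras are complex, norms on algebras are submultiplicative, and a homomorphism is only assumed to be linear and multiplicative. The closed linear span of a set $S$ is written $[S]$. The bidual of a closed subspace of a $C^*$-algebra $\cO$ is identified with its weak$^*$ closure in $\cO^{**}$.

\section{Correspondences inside $C^*$-algebras}\label{pairs}

This section describes the dense subalgebras that we use. Let $\cO$ be a $C^*$-algebra with a strongly continuous action $\beta$ of $\T$. An element $x$ has \emph{degree} $k$ if $\beta_z(x)=z^kx$ for all $z$. Let $\Psi_k$ be the contractive projection onto the elements of degree $k$.

\begin{definition}
A \emph{pair} $(A,X)$ in $\cO$ consists of a $C^*$-subalgebra $A$ of elements of degree $0$ and a closed subspace $X$ of elements of degree $1$ such that $AX,XA\subset X$ and $X^*X\subset A$. We put $X^0=A$, $X^{n+1}=[X^nX]$ and $K_{n,m}=[X^n(X^m)^*]$. The algebraic sum of the spaces $K_{n,m}$ is denoted by $\cA(A,X)$.
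\end{definition}

We have $K_{n,m}K_{k,l}\subset K_{n+k-m,l}$ for $m\le k$, so $\cA(A,X)$ is a $*$-algebra. For $N,k\ge0$ put
\begin{gather*}
Y_{N,k}=\sum_{j=0}^NK_{j+k,j},\qquad Y_{N,-k}=Y_{N,k}^*,\qquad D_N=Y_{N,0},\\
\cA_N=\sum_{|k|\le N}Y_{N,k},\qquad \cP_N=\sum_{k\ge0}Y_{N,k}.
\end{gather*}
For fixed $k$, the $C^*$-algebras
$L_j=\left(\begin{smallmatrix}K_{j+k,j+k}&K_{j+k,j}\\K_{j,j+k}&K_{j,j}\end{smallmatrix}\right)$
satisfy $L_iL_j\subset L_j$ for $i\le j$, so $L_0+\dots+L_N$ is a $C^*$-algebra. Hence $Y_{N,k}$ and $\cA_N$ are closed, and $D_N$ is a $C^*$-algebra with the ideal $K_{N,N}$. For $j,k\ge0$ the product rule gives
\begin{equation}\label{rules}
Y_{N,j}Y_{N,k}\subset Y_{N,j+k},\quad Y_{N,j}^*Y_{N,k}\subset Y_{N,k-j},\quad (X^N)^*Y_{N,k}X^N\subset X^k.
\end{equation}
The spaces $\cA_N$ are $D_N$-bimodules, they increase to $\cA(A,X)$, and $\cA_N\cA_N\subset\cA_{2N}$.

A $C^*$-correspondence $X$ over $A$ is a pair in its Cuntz-Pimsner algebra $\cO_X$ \cite{Ka2}, with $\beta$ the gauge action. In this case we write $\cA_X=\cA(A,X)$.

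\begin{lemma}\label{union}
Let $U^0\subset E^0$ and $U^1\subset E^1$ be relatively compact open sets with $d(U^1)\cup r(U^1)\subset U^0$. Then $(C_0(U^0),C_0(U^1))$ is a pair in $\cO(E)$, and $\cO_c(E)$ is the directed union of the algebras $\cA(C_0(U^0),C_0(U^1))$.
\end{lemma}

\begin{proof}
Write $A=C_0(U^0)$ and $X=C_0(U^1)$. Apply \cite[Lemmas 1.15 and 1.16]{Ka1} to a function in $C_c(E^1)$ which is $1$ on $U^1$. We get finitely many $\xi_i,\eta_i\in C_c(E^1)$ with $\xi=\sum_i\xi_i(\eta_i^*\xi)$ and $\eta_i^*\xi\in A$ for all $\xi\in X$. The module norm on $X$ is equivalent to the supremum norm, so $(A,X)$ is a pair.

By iteration, for each $n$ there are finitely many $u_i,v_i\in\cO_c(E)$ with $x=\sum_iu_i(v_i^*x)$ and $v_i^*x\in A$ for all $x\in X^n$. If $u_j',v_j'$ are chosen in the same way for $m$, then every $b\in K_{n,m}$ equals $\sum_{i,j}u_i(v_i^*bv_j')u_j'^*$, with middle factors in $A$. Hence $\cA(A,X)\subset\cO_c(E)$. Any finite set of generators of $\cO_c(E)$ lies in one such pair.
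\end{proof}

\begin{lemma}\label{core}
Let $(\cA,A_0)$ be either $(\cO_c(E),C_c(E^0))$ or $(\cA_X,A)$. A homomorphism $\rho$ on $\cA$ which is injective on $A_0$ is injective on the elements of degree $0$.
\end{lemma}

\begin{proof}
Suppose that $\rho(b)=0$ for some $b\ne0$ of degree $0$. Let $J\subset\ker\rho$ be the ideal of $\cA$ generated by $b$. Its closure is a non-zero $\beta$-invariant ideal of $\cO(E)$ or $\cO_X$. Such an ideal meets the coefficient algebra, by the gauge-invariant uniqueness theorem (\cite[Theorem 4.5]{Ka1}, \cite[Theorem 6.4]{Ka2}). So it contains a positive $a\in A_0$ of norm one.

Since $\Psi_0(J)\subset J$, there is $b'\in J$ of degree $0$ with $\|a-b'\|<1/2$. Both $a$ and $b'$ lie in a $C^*$-algebra $D\subset\cA$ of the form $D_N$. Thus $(a-1/2)_+$ lies in the closure of $J\cap D$. The element $(a-3/4)_+$ lies in the Pedersen ideal of this closure, hence in $J$ \cite[Theorem 5.6.1]{Pe}. It is a non-zero element of $A_0$, a contradiction.
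\end{proof}

\section{Automatic continuity}\label{cont}

In this section we replace an arbitrary homomorphism by a better one of smaller norm. Until the end of Section \ref{outer} we fix a pair $(A,X)$ and write $\cA=\cA(A,X)$.

By a \emph{Banach $*$-algebra} we mean one with isometric involution. Kaplansky's theorem \cite{Kp} says that every algebra norm on $C_0(\Omega)$ dominates the supremum norm. Applying it to $C^*(a^*a)$, we see that every injective $*$-homomorphism $\rho$ from a $C^*$-algebra to a Banach $*$-algebra satisfies
\begin{equation}\label{kap}
\|a\|\le\|\rho(a)\|.
\end{equation}

\begin{definition}
A $*$-homomorphism $\rho$ from $\cA$ to a Banach $*$-algebra $B$ is \emph{tame} if it is bounded on every $\cA_N$ and injective on every $D_N$. For $z\in\T$, it is \emph{$z$-covariant} if $\alpha\circ\rho=\rho\circ\beta_z$ for some bounded endomorphism $\alpha$ of $B$.
\end{definition}

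\begin{lemma}\label{hump}
Let $\rho$ be a homomorphism from $\cA$ to a normed algebra. For every non-zero $c\in D_M$ there is $b\in D_{2M}$ such that $bc\ne0$ and $x\mapsto\rho(bx)$ is bounded on $\cA_M$.
\end{lemma}

\begin{proof}
Put $D=D_{2M}$, fix $k$ with $|k|\le M$, and put $V=[DY_{M,k}]$. Then $Y_{M,k}\subset V\subset\cA$, $VV^*\subset D$ and $[V^*V]\subset\cA$. The set $I_k$ of those $b\in D$ for which $x\mapsto\rho(bx)$ is bounded on $V$ is a two-sided ideal of $D$. Its annihilator $J$ is a closed ideal with $J\cap I_k=0$. We claim that $J=0$.

Suppose that $J$ is infinite dimensional. Take mutually orthogonal positive elements $b_1,b_2,\ldots\in J$ of norm one. As $b_n^2\notin I_k$, there are $x_n\in V$ with $\|x_n\|\le2^{-n}$ and $\|\rho(b_n^2x_n)\|>n\|\rho(b_n)\|$. The element $x=\sum b_nx_n\in V$ satisfies $b_nx=b_n^2x_n$. Hence $\|\rho(x)\|>n$ for all $n$, which is absurd.

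Suppose that $J$ is non-zero and finite dimensional. Take a minimal projection $e\in J$. Then $eV$ is a Hilbert space under $xx'^*\in\C e$, and $\rho$ is unbounded on it. Choose an orthonormal sequence $w_n\in eV$ and elements $x_n\in eV$ with $\|x_n\|\le2^{-n}$ and $\|\rho(x_n)\|>n\|\rho(w_n)\|$. The element $x=\sum w_n^*x_n\in\cA$ satisfies $w_nx=x_n$, and we reach the same absurdity.

Thus $J=0$. We can therefore choose $b_k\in I_k$ successively so that $b_M\cdots b_{-M}c\ne0$, and take $b=b_M\cdots b_{-M}$.
\end{proof}

\begin{proposition}\label{tame}
Let $\rho_0$ be a homomorphism from $\cA$ to a normed algebra which is injective on the elements of degree $0$. Then there is a tame $\rho$ with
$$\|\rho(x)\|\le\max\{\|\rho_0(x)\|,\|\rho_0(x^*)\|\}\qquad(x\in\cA).$$
If $\|\rho_0(\beta_z(x))\|\le C\|\rho_0(x)\|$ for some $C$ and all $x$, then $\rho$ can be chosen $z$-covariant.
\end{proposition}

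\begin{proof}
Let $\rho_1\colon\cA\to B_1$ be the Hausdorff completion for the seminorm on the right-hand side. Then $B_1$ is a Banach $*$-algebra. Let $S_M$ be the set of all limits $\lim\rho_1(x_i)$ with $x_i\in\cA_M$ and $\|x_i\|\to0$. The closure $S$ of $\bigcup_MS_M$ is a $*$-ideal of $B_1$. Let $\rho\colon\cA\to B_1/S$ be the induced map. A linear map between Banach spaces becomes bounded after one divides by a closed subspace containing its separating space \cite[Lemma 1.3]{Si}. So $\rho$ is bounded on each $\cA_M$. Under the last hypothesis, $\beta_z$ induces a bounded endomorphism of $B_1$ which preserves $S$.

It remains to prove injectivity on $D_N$. Otherwise there are a positive $a\in D_N$ of norm one, $M\ge N$ and $s\in S_M$ with $\|\rho_1(a)-s\|<1/2$. Take $b$ as in Lemma \ref{hump} for $\rho_1$ and $c=(a-2/3)_+$. Since $a^j\cA_M\subset\cA_M$, we have $\rho_1(ba^j)s=0$ for all $j\ge0$. Hence $\rho_1(ba^j)=\rho_1(b)(\rho_1(a)-s)^j$, and \eqref{kap} gives $\|ba^j\|\le2^{-j}\|\rho_1(b)\|$. By functional calculus $c=a^jc_j$ with $\|c_j\|\le(3/2)^j$. Therefore $bc=0$, a contradiction.
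\end{proof}

\section{Loops at pure states}\label{loops}

The goal of this section is to bound the Fourier coefficients of elements of $\cP_N$ by their norms in a tame representation. We begin with the case of one vertex.

Let $\cC_m$ be the universal unital $*$-algebra generated by $s_1,\dots,s_m$ with $s_i^*s_j=\delta_{i,j}$, graded by $\deg s_i=1$. A \emph{word} is a product of the $s_i$. The span of the words, including the empty word $1$, carries an inner product for which the words are orthonormal. Let $\Lambda$ be the Fock representation of $\cC_m$ on this span.

\begin{lemma}\label{count}
Let $\sigma$ be a non-zero homomorphism from $\cC_m$ to a normed algebra. If $m=1$, assume that $\sigma(1-s_1s_1^*)\ne0$. Let $g=\gamma+h+h^*$, where $\gamma$ is real and $h$ is a linear combination of non-empty words. Then $|\gamma|\le\|\sigma(g)\|$.
\end{lemma}

\begin{proof}
If $\xi$ is a unit vector made of words of one length, then $\ip{\xi}{\Lambda(g)\xi}=\gamma$. As $\Lambda(g)$ is bounded and symmetric, Jensen's inequality gives
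\begin{equation}\label{jensen}
\ip{\xi}{\Lambda(g)^{2j}\xi}\ge\gamma^{2j}.
\end{equation}
If $m=1$, put $q=1-s_1s_1^*$. Then $qg^{2j}q=\ip{1}{\Lambda(g)^{2j}1}q$, and the claim follows on taking $2j$-th roots.

Let $m\ge2$, and write $a=s_1$, $b=s_2$. Let $n\ge1$ bound the lengths of the words in $h$, and let $\nu$ be the number of words of length less than $n$. If $\eta$ involves only words of length at least $n$, then the product $g\eta$ in $\cC_m$ equals $\Lambda(g)\eta$.

Fix $j$, and let $l\ge n$ be least with $2^l>2j\nu$. Consider the $2^l$ words obtained by concatenating $l$ blocks, each equal to $aa$ or $ab$. Their span contains a unit vector $\xi$ such that $\Lambda(g)^i\xi$ is orthogonal to all words of length less than $n$ for $1\le i\le2j$, since these are only $2j\nu$ linear conditions. Then $g^{2j}\xi=\Lambda(g)^{2j}\xi$.

Put $\omega=abb$ and $\zeta=\xi\omega$. The element $\zeta^*g^{2j}\zeta$ is a linear combination of terms $(\mu\omega)^*(\mu'\omega)$, where $\mu$ is one of the block words and $\mu'$ is any word. In $\mu\omega$ the string $bb$ occurs only at the end, so $\mu'\omega$ is never a proper initial segment of $\mu\omega$. Hence all terms of negative degree vanish. Since $\zeta^*g^{2j}\zeta$ is self-adjoint, it has no part of positive degree either. Thus
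$$\zeta^*g^{2j}\zeta=\ip{\xi}{\Lambda(g)^{2j}\xi}1.$$
Let $R\ge1$ bound the norms of $\sigma(s_i)$ and $\sigma(s_i^*)$. Then $\|\sigma(\zeta)\|$ and $\|\sigma(\zeta^*)\|$ are at most $2^lR^{2l+3}$. This is polynomial in $j$, because $l=O(\log j)$. Now apply $\sigma$, use \eqref{jensen}, and take $2j$-th roots.
\end{proof}

Pure states $\varphi$ of $A$ correspond to minimal projections $p\in A^{**}$ through $pap=\varphi(a)p$. The space $H_k(p)=p(X^k)^{**}p$ is a Hilbert space under $u^*w\in\C p$. We regard it as the space of loops of length $k$ at $p$. We have $H_j(p)H_k(p)\subset H_{j+k}(p)$, and $H_j(p)^*H_k(p)\subset H_{k-j}(p)$ for $j\le k$. An element $W$ with $W^*W=WW^*=p$ will be called a \emph{unitary at $p$}.

\begin{definition}
The projection $p$, or the state $\varphi$, is \emph{periodic} if $H_k(p)$ contains a unitary at $p$ for some $k\ge1$. The pair $(A,X)$ is \emph{topologically free} if every non-zero closed ideal of $A$ has a pure state which is not periodic.
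\end{definition}

\begin{lemma}\label{free}
There is a set $\Sigma\subset\bigcup_{k\ge1}H_k(p)$ with $u^*w=\delta_{u,w}p$ for $u,w\in\Sigma$, such that the words in $\Sigma$ of degree $k$ span a dense subspace of $H_k(p)$ for all $k\ge1$. The projection $p$ is periodic if and only if $\Sigma$ consists of one unitary at $p$.
\end{lemma}

\begin{proof}
Let $R_k=\{w\in H_k(p)\mid H_j(p)^*w=0\text{ for }1\le j<k\}$, and let $\Sigma$ be the union of orthonormal bases of the $R_k$. We prove density by induction on $k$. Suppose that $w\in H_k(p)$ is orthogonal to all words of degree $k$. For a word $u$ of degree $j$ with $1\le j<k$, the element $u^*w$ is orthogonal to all words of degree $k-j$, so it is zero. Hence $w\in R_k$, and so $w=0$.

If $W\in H_k(p)$ is a unitary at $p$ and $u\in\Sigma\cap H_j(p)$, then $u^k=W^j(W^{*j}u^k)\in\C W^j$. So $u$ is a unitary at $p$. As the elements of $\Sigma$ have orthogonal ranges, there is only one. The converse is clear.
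\end{proof}

Let $\rho\colon\cA\to B$ be tame, and give $B^{**}$ the first Arens product. The second adjoints of the maps $\rho|_{\cA_N}$ define a linear map $\rho^{**}\colon\bigcup_N\cA_N^{**}\to B^{**}$. It is multiplicative, because both products are given by iterated weak$^*$ limits $\lim_i\lim_ju_iw_j$ of bounded nets. It is bounded on each $\cA_N^{**}$, and by \eqref{kap} it is injective on each $D_N^{**}$.

\begin{proposition}\label{coef}
Let $\rho$ be tame. Assume that $(A,X)$ is topologically free, or that $\rho$ is $z$-covariant for some $z$ of infinite order. Then for each $N$ there is a constant $C_N$ such that
$$\|\Psi_k(Q)\|\le C_N\|\rho(Q)\|\qquad(Q\in\cP_N,\ k\ge0).$$
\end{proposition}

\begin{proof}
We first show that every self-adjoint $g\in\cP_0+\cP_0^*$ satisfies
\begin{equation}\label{zero}
\|\Psi_0(g)\|\le\|\rho|_A\|^2\|\rho(g)\|.
\end{equation}
Let $\varphi$ be a pure state of $A$ with projection $p$. Put $e=\rho^{**}(p)\ne0$ and $\gamma=\varphi(\Psi_0(g))$. Then $pgp=\gamma p+h+h^*$ with $h\in\sum_{k\ge1}H_k(p)$. We claim that
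\begin{equation}\label{local}
|\gamma|\le\|\rho^{**}(pgp)\|=\|e\rho(g)e\|
\end{equation}
if $p$ is not periodic, and for every $p$ if $\rho$ is $z$-covariant.

Suppose that $p$ is not periodic. The case $\Sigma=\emptyset$ is trivial. Otherwise, by continuity, we may assume that $h$ is a combination of words in a finite set $\{u_1,\dots,u_m\}\subset\Sigma$, with $m\ge2$ unless $\Sigma=\{u_1\}$. In the latter case $p-u_1u_1^*$ is a non-zero element of some $D_k^{**}$, so its image under $\rho^{**}$ is non-zero. Now Lemma \ref{count} applies with $\sigma(1)=e$, $\sigma(s_i)=\rho^{**}(u_i)$ and $\sigma(s_i^*)=\rho^{**}(u_i^*)$.

Suppose that $p$ is periodic and $\rho$ is $z$-covariant. Let $\Sigma=\{W\}$ with $W$ of degree $k$. Then $pgp=f(W)$ for a Laurent polynomial $f$ with constant term $\gamma$. The element $U=\rho^{**}(W)$ is invertible in $eB^{**}e$. The unital endomorphism $\alpha^{**}$ of this algebra sends $U$ to $z^kU$, so the spectrum of $U$ is mapped into itself by multiplication by $z^k$. It therefore contains a circle centered at $0$. The mean of $f$ over that circle is $\gamma$, and the spectral mapping theorem gives $\|f(U)\|\ge|\gamma|$. This proves \eqref{local}.

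Periodicity depends only on the equivalence class of $p$ in $A^{**}$. So if $(A,X)$ is topologically free, the irreducible representations given by non-periodic states are jointly faithful. In either case \eqref{zero} follows from \eqref{local}.

Now take $Q\in\cP_N$. By \eqref{rules}, $g=Q^*Q$ lies in $\cP_N+\cP_N^*$, and $g_0=\Psi_0(g)=\sum_k\Psi_k(Q)^*\Psi_k(Q)\in D_N$. It suffices to bound $\|g_0\|$ by a constant multiple of $\|\rho(g)\|$. Choose a pure state $\varphi$ of $D_N$ with $\varphi(g_0)=\|g_0\|$.

If $\varphi(K_{N,N})\ne0$, then $\varphi$ factors through the action of $D_N$ on $X^N$. Hence $\|g_0\|=\sup\|\eta^*g_0\eta\|$, taken over the unit ball of $X^N$. By \eqref{rules} we can apply \eqref{zero} to $\eta^*g\eta$, and we obtain $\|g_0\|\le\|\rho|_A\|^2\|\rho|_{X^N}\|^2\|\rho(g)\|$.

If $\varphi(K_{N,N})=0$, let $p\in D_N^{**}$ be its projection. Then $pX^N=0$, so $pY_{N,k}=0$ for $k\ge N$. Any $w\in pY_{N,k}^{**}p$ with $k\ge1$ therefore satisfies $w^N=0$. Since $w^*w\in\C p$, this forces $w=0$. Hence $pgp=\|g_0\|p$. Applying $\rho^{**}$, we get $\|g_0\|\le\|\rho|_{D_N}\|\,\|\rho(g)\|$.
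\end{proof}

\section{Outer factorizations}\label{outer}

In this section we pass from analytic polynomials to all of $\cA$. Fix $N\ge1$. We adjoin a new unit to $\cO$, and write $Y_0=D_N+\C1$ and $Y_k=Y_{N,k}$ for $k\ge1$. The next lemma is a Fej\'er-Riesz theorem. Its proof is the classical Toeplitz operator argument; see \cite{DR}, and \cite{Po} for the case of Cuntz isometries.

\begin{lemma}\label{FR}
Let $y\in\cA_N$ be positive. For $\lambda>\|y\|$ there are $F_\lambda\in Y_0+\dots+Y_N$ with the following properties.
\begin{enumerate}
\item $\lambda-y=F_\lambda^*F_\lambda$.
\item $F_\lambda$ is invertible, and its inverse is an absolutely convergent sum $\sum_{k\ge0}G_{\lambda,k}$ with $G_{\lambda,k}\in Y_k$.
\item $F_\lambda$ is continuous in $\lambda$, and $\lambda^{-1/2}F_\lambda\to1$ as $\lambda\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $w=\lambda-y$ and $w_k=\Psi_k(w)$. By \eqref{rules}, the formula $(S\xi)_l=\sum_kw_{l-k}\xi_k$ defines an adjointable operator on the Hilbert $Y_0$-module $\bigoplus_{k\ge0}Y_k$. For finitely supported $\xi$, regarded as an element of the unitized algebra, we have $\ip{\xi}{S\xi}=\Psi_0(\xi^*w\xi)$. Hence $\lambda-\|y\|\le S\le\lambda$.

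Let $\Omega=(1,0,0,\dots)$ and
$$\xi=S^{-1}\Omega=\lambda^{-1}\sum_{j\ge0}(1-S/\lambda)^j\Omega.$$
The $j$-th term is supported in degrees at most $jN$, so $\|\xi_k\|$ decays geometrically. The element $\xi_0=\ip{\Omega}{S^{-1}\Omega}$ is positive and invertible. Put $G_k=\xi_k\xi_0^{-1/2}$ and $G=\sum_kG_k$.

Since $S\xi=\Omega$, the product $wG$ has no part of positive degree, and $\Psi_0(wG)=\xi_0^{-1/2}=G_0^{-1}$. Thus $F=(wG)^*$ lies in $Y_0+\dots+Y_N$. The element $FG=G^*wG$ is self-adjoint and has no part of negative degree, so $FG=\Psi_0(F)G_0=1$. Then $1-GF$ is an idempotent with parts of positive degree only, so it is zero. Hence $G=F^{-1}$ and $w=F^*F$.

Finally $\Psi_k(F)^*=\sum_{j=0}^{N-k}w_{-k-j}G_j$. The vector $\xi$ is continuous in $\lambda$, and $\lambda\xi\to\Omega$ as $\lambda\to\infty$. This gives (iii).
\end{proof}

\begin{proposition}\label{dom}
Under the hypotheses of Proposition \ref{coef}, we have $\|y\|\le\|\rho(y)\|$ for every positive $y\in\cA_N$.
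\end{proposition}

\begin{proof}
Adjoin a unit to $B$, with the $\ell^1$-norm, and extend $\rho$ unitally. The estimate of Proposition \ref{coef} remains valid on $\cP_N+\C1$, with some constant $C$. Let $B_+$ be the closure of $\rho(\cP_N+\C1)$. The maps $\rho(Q)\mapsto\Psi_k(Q)$ extend to $B_+$ with norms at most $C$. Together they form a unital homomorphism $\kappa$ from $B_+$ to the algebra $\prod_{k\ge0}Y_k$ of formal power series.

Suppose that $\|\rho(y)\|<\lambda_0=\|y\|$, and take $F_\lambda$ as in Lemma \ref{FR}. For every $\lambda>\lambda_0$, the element $\rho(F_\lambda)$ has the left inverse
$$L_\lambda=(\lambda-\rho(y))^{-1}\rho(F_\lambda)^*,$$
which is continuous in $\lambda$. The set of $\lambda>\lambda_0$ for which $\rho(F_\lambda)$ is invertible in $B_+$ is open, and it contains all large $\lambda$ by (iii). It is also closed in $(\lambda_0,\infty)$, since the inverse must be $L_\lambda$. So it is the whole interval.

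From now on let $\lambda_0<\lambda\le\lambda_0+1$. As $\|F_\lambda\|^2\le\lambda$ and $\rho$ is bounded on $\cA_N$, we have $\|L_\lambda\|\le C'$ with $C'$ independent of $\lambda$. For the same reason there is $t>1$, independent of $\lambda$, such that $F_\lambda^t=\sum_kt^k\Psi_k(F_\lambda)$ satisfies $\|\rho(F_\lambda^t-F_\lambda)\|\le1/(2C')$. Then $\rho(F^t_\lambda)$ has an inverse in $B_+$ of norm at most $2C'$. The map $\kappa$ sends this inverse to the formal inverse of $F_\lambda^t$, which is $(t^kG_{\lambda,k})_k$. Therefore $\|G_{\lambda,k}\|\le2CC't^{-k}$.

It follows that $\|(\lambda-y)^{-1}\|=\|F_\lambda^{-1}\|^2$ stays bounded as $\lambda$ decreases to $\lambda_0$. This is impossible, because $\lambda_0$ is in the spectrum of $y$.
\end{proof}

\begin{theorem}\label{general}
Let $(A,X)$ be a pair, and let $\rho$ be a homomorphism from $\cA(A,X)$ to a normed algebra which is injective on the elements of degree $0$. Assume one of the following.
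\begin{enumerate}
\item The pair $(A,X)$ is topologically free.
\item There are $z\in\T$ of infinite order and $C>0$ such that $\|\rho(\beta_z(x))\|\le C\|\rho(x)\|$ for all $x$.
\end{enumerate}
Then \eqref{main} holds for all $x\in\cA(A,X)$.
\end{theorem}

\begin{proof}
Let $\rho'$ be the tame homomorphism given by Proposition \ref{tame}. By Proposition \ref{dom}, $\|x\|^2=\|x^*x\|\le\|\rho'(x^*x)\|\le\|\rho(x^*x)\|\le\|\rho(x^*)\|\,\|\rho(x)\|$.
\end{proof}

\section{The uniqueness theorems for topological graphs}\label{graphs}

We now apply Theorem \ref{general} to a topological graph $E$. The first result extends the gauge-invariant uniqueness theorem, and holds for correspondences as well.

\begin{theorem}\label{GIUT}
Let $\rho$ be a homomorphism from $\cO_c(E)$ (resp.\ $\cA_X$) to a normed algebra which is injective on $C_c(E^0)$ (resp.\ $A$). Suppose that there are $z\in\T$ of infinite order and $C>0$ with $\|\rho(\beta_z(x))\|\le C\|\rho(x)\|$ for all $x$. Then \eqref{main} holds for all $x$.
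\end{theorem}

\begin{proof}
Combine Lemmas \ref{union} and \ref{core} with Theorem \ref{general}.
\end{proof}

A root of unity $z$ does not suffice: for one vertex and one loop, evaluate Laurent polynomials at the powers of $z$.

Recall that $E$ is topologically free if the base points of loops without entrances form a set with empty interior.

\begin{lemma}\label{graphfree}
If $E$ is topologically free, then so is every pair in Lemma \ref{union}.
\end{lemma}

\begin{proof}
Let $p_v\in C_0(E^0)^{**}$ be the minimal projection at $v$. It suffices to show that if $v\in U^0$ and $p_v$ is periodic, then $v$ is the base point of a loop without entrances in $E$.

For $e\in E^1$, take $\zeta\in C_c(E^1)$ with $\zeta(e)=1$, supported in a set on which $d$ is injective, and put $s_e=\zeta p_{d(e)}$. Then $s_e^*s_{e'}=\delta_{e,e'}p_{d(e)}$ and $p_vs_e=\delta_{v,r(e)}s_e$. Moreover $\xi p_v=\sum_{d(e)=v}\xi(e)s_e$ for $\xi\in C_c(E^1)$. For a path $\mu=(e_k,\dots,e_1)$ put $s_\mu=s_{e_k}\cdots s_{e_1}\ne0$.

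The fibers of $d$ in $U^1$ are finite. Hence a unitary $W\in H_k(p_v)$ is a finite sum $\sum c_\mu s_\mu$ over loops of length $k$ at $v$. Choose $\mu=(e_k,\dots,e_1)$ with $c_\mu\ne0$. Then $s_\mu=WW^*s_\mu=\overline{c_\mu}W$, so $s_\mu s_\mu^*=p_v$. If $r(e)=r(e_j)$ and $e\ne e_j$, the path $\mu'=(e_k,\dots,e_{j+1},e)$ has range $v$. This gives $s_{\mu'}=s_\mu s_\mu^*s_{\mu'}=0$, which is false. So $\mu$ has no entrances.
\end{proof}

\begin{theorem}\label{CKUT}
For a topological graph $E$, the following are equivalent.
\begin{enumerate}
\item $E$ is topologically free.
\item Every homomorphism $\rho$ from $\cO_c(E)$ to a normed algebra which is injective on $C_c(E^0)$ satisfies $\|x\|^2\le\|\rho(x^*)\|\,\|\rho(x)\|$ for all $x\in\cO_c(E)$.
\item The norm of $\cO(E)$ is the smallest algebra norm on $\cO_c(E)$ for which the involution is isometric.
\end{enumerate}
\end{theorem}

\begin{proof}
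(i)$\Rightarrow$(ii) follows from Lemmas \ref{union}, \ref{core}, \ref{graphfree} and Theorem \ref{general}. (ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(i): If $E$ is not topologically free, there is an injective Cuntz-Krieger $E$-pair $T$ such that $\rho_T$ is not injective (\cite[Remark 5.13]{Ka1}, proved in \cite{Ka3}). Take $x\in\ker\rho_T$ of norm one, and an arc $\Gamma$ around $1$ on which $\|\beta_z(x)-x\|\le1/2$. The $C^*$-seminorm $\|a\|'=\sup_{z\in\Gamma}\|\rho_T(\beta_z(a))\|$ satisfies $\|x\|'\le1/2$. So it does not dominate the norm of $\cO(E)$ on the dense subalgebra $\cO_c(E)$.

It is nevertheless a norm there. Indeed, if $a\in\cO_c(E)$ and $\|a\|'=0$, then the trigonometric polynomial $z\mapsto\rho_T(\beta_z(a))$ vanishes on an arc. Hence $\rho_T(\Psi_k(a)^*\Psi_k(a))=0$ for all $k$, and $a=0$ by Lemma \ref{core}.
\end{proof}

\begin{corollary}
Let $E$ be topologically free.
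\begin{enumerate}
\item For $\rho$ as in Theorem \ref{CKUT} and self-adjoint $y\in\cO_c(E)$, the spectral radius of $\rho(y)$ is at least $\|y\|$.
\item If a Banach $*$-algebra $B$ contains $\cO_c(E)$ as a dense $*$-subalgebra, then the identity map extends to a contractive $*$-homomorphism $B\to\cO(E)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), apply \eqref{main} to the powers of $y$. Part (ii) restates Theorem \ref{CKUT} (iii).
\end{proof}

\begin{example}
For a discrete graph, $\cO_c(E)$ is the complex Leavitt path algebra of the opposite graph \cite[Theorem 7.3]{To}, and topological freeness is Condition L. In particular, let $S_1,S_2,T_1,T_2$ be any operators on a non-zero Banach space with $T_iS_j=\delta_{i,j}$ and $S_1T_1+S_2T_2=1$. If $y$ is a self-adjoint polynomial in the Cuntz isometries $s_i$ and their adjoints, then substituting $S_i$ for $s_i$ and $T_i$ for $s_i^*$ gives an operator of spectral radius at least $\|y\|$.

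For instance, one may take $S_i=gs_i$ and $T_i=s_i^*g^{-1}$ with $g=1+s_1/3$. The spectrum of $S_1$ is then $\{\zeta+\zeta^2/3\mid|\zeta|\le1\}$. So the powers of $S_1$ grow exponentially, and there is no bounded gauge action.
\end{example}

\begin{remark}
Equality holds in \eqref{main} for $*$-representations. The two factors cannot be bounded below separately, since multiplying elements of degree $k$ by $t^k$ is a homomorphism for each $t>0$. There is no reverse inequality either. In the standard representation of $L_2$ on $\ell^1$, the element $(s_1+s_2)^n$ has norm $2^n$ and its adjoint has norm at least $1$. Its $C^*$-norm is $2^{n/2}$, and rescaling or adding representations makes the right-hand side of \eqref{main} exceed the left by an arbitrarily large factor.
\end{remark}

\section{Cuntz-Pimsner algebras}\label{pimsner}

In this last section we treat arbitrary $C^*$-correspondences. We use the following theorem of Kwa\'sniewski and Meyer \cite[Theorem 9.12]{KM}, which rests on work of Olesen, Pedersen and Kishimoto. Suppose that the fixed point algebra $\F$ of a circle action on $\cO$ is separable and meets every non-zero closed ideal of $\cO$. Then for every $x$ of non-zero degree and every non-zero hereditary subalgebra $D\subset\F$,
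\begin{equation}\label{kish}
\inf\{\|axa\|\mid a\in D_+,\ \|a\|=1\}=0.
\end{equation}

\begin{proposition}\label{sep}
Let $(A,X)$ be a separable pair which generates $\cO$. If every non-zero closed ideal of $\cO$ meets $A$, then $(A,X)$ is topologically free.
\end{proposition}

\begin{proof}
Assume that all pure states of a non-zero closed ideal $I\subset A$ are periodic. We shall contradict \eqref{kish}.

\emph{Step 1.} For $x$ in the unit ball of some $X^k$, $k\ge1$, let $P_x$ be the set of pure states of $I$ having a state extension $\omega$ to $\cO$ with $|\omega(x)|\ge3/4$. By weak$^*$ compactness, $P_x$ is relatively closed. If $W\in H_k(p)$ is a unitary at $p$, some normal state $\omega$ of $p\cO^{**}p$ has $|\omega(W)|>3/4$. Also $W$ is a weak$^*$ limit from the unit ball of $X^k$. By separability, countably many sets $P_x$ therefore cover the pure state space of $I$.

This is a Baire space \cite[4.3.2]{Pe}, so some $P_x$ has an interior point. By excision \cite[Proposition 2.2]{AAP}, $P_x$ contains a set $\{\psi\mid\psi(h)>1-\delta\}$ with $h\in I_+$, $\|h\|=1$ and $0<\delta<1$. Let $A_1$ be the hereditary subalgebra of $A$ generated by $(h-1+\delta/2)_+$, and let $k$ be the degree of $x$. Every minimal projection $p\in A_1^{**}$ satisfies $\|pxp\|\ge3/4$. By Lemma \ref{free}, there is a unitary $W_p$ at $p$ with $H_{mk}(p)=\C W_p^m$ for all $m\ge1$. Hence
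\begin{equation}\label{est}
pxpx^*p\ge\tfrac{9}{16}p,\qquad\|(1-p)xp\|^2\le\tfrac{7}{16}.
\end{equation}

\emph{Step 2.} Choose a positive contraction $c\in A_1$ and a non-zero hereditary subalgebra $A_2\subset A_1$ with $cb=b$ for $b\in A_2$. Let $I_2$ be the closed ideal of $A$ generated by $A_2$. For a minimal projection $q\in A^{**}$, let $\bar q$ be its central support in $A^{**}$. Let $\cH_n(q)$ be the Hilbert space $(X^n)^{**}q$, on which $D_n$ acts from the left. We claim that $I_2$ acts as zero on the $A$-invariant subspace $\cE=(1-\bar q)\cH_k(q)$.

For $\xi\in\cH_0(q)$ with $c\xi\ne0$, the range projection of $c\xi$ is minimal in $A_1^{**}$ and lies under $\bar q$. By \eqref{est}, the operator $(1-\bar q)xc\colon\cH_0(q)\to\cE$ has norm at most $\sqrt7/4$. So the compression of $xc^2x^*$ to $\cE$ has norm at most $7/16$.

Suppose that a positive $b\in A_2$ acts non-trivially on $\cE$. Take a pure state of the image of $A$ in $B(\cE)$ which attains the norm of the image of $b$. Extend it to $B(\cE)$ and compose with the compression. We get a state $\omega$ of $D_k$ with $\omega(xc^2x^*)\le7/16$. Its restriction to $A$ is pure, and the corresponding projection $p$ satisfies $cp=p$. Thus $p\in A_1^{**}$ and $c^2\ge p$, so $\omega(xc^2x^*)\ge\omega(pxpx^*p)\ge9/16$. This contradiction proves the claim.

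If $I_2q=0$, the claim says that $I_2X^kq=0$. Hence $(X^k)^*I_2X^k\subset I_2$, and so $I_2X^k\subset[I_2X^kI_2]$. For general $q$, the claim applied to all minimal projections under $\bar q$ gives $I_2X^k\bar q\subset\bar q(X^k)^{**}$. By induction on $m$, these two inclusions yield
\begin{equation}\label{noexit}
I_2\cH_{mk}(q)\subset\bar q\,\cH_{mk}(q)\qquad(m\ge1).
\end{equation}

\emph{Step 3.} Let $n=mk$ with $m\ge1$. We have $A_2\subset K_{n,n}$. Otherwise some pure state of $A_2$ would extend to a state of $D_n$ vanishing on $K_{n,n}$, although its projection $p=W_p^mW_p^{*m}$ lies in $K_{n,n}^{**}$.

Let $a\in[A_2D_nA_2]\subset K_{n,n}$ be positive of norm one, and let $\varepsilon>0$. Since $K_{n,n}$ acts faithfully on $\bigoplus_q\cH_n(q)$, there are $q$ and a unit vector $\eta\in[a\cH_n(q)]$ with $\ip{\eta}{a\eta}>1-\varepsilon$. By \eqref{noexit}, $\eta=\bar q\eta$. In particular $A_2\bar q\ne0$, and after replacing $q$ by an equivalent projection we may assume that $q\in A_2^{**}$.

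Take $v_i\in A^{**}$ with $v_i^*v_i=q$ and $\sum_iv_iv_i^*=\bar q$. As $v_i^*\eta\in H_n(q)=\C W_q^m$, we have $\eta=\xi W_q^m$ for a unit vector $\xi\in A^{**}q$. Thus $p=\eta\eta^*=\xi\xi^*$ is a minimal projection of $A^{**}$. It lies in $A_2^{**}$, since the unit of $A_2^{**}$ fixes $\eta$. From $pap=\ip{\eta}{a\eta}p$ we get $\|(1-a)p\|^2\le\varepsilon$. Hence
$$\|axa\|\ge\|pxp\|-2\sqrt\varepsilon\ge\tfrac34-2\sqrt\varepsilon.$$
Since $\bigcup_mD_{mk}$ is dense in $\F$, we conclude that $\|axa\|\ge3/4$ for every positive $a\in[A_2\F A_2]$ of norm one. This contradicts \eqref{kish}.
\end{proof}

\begin{theorem}\label{CP}
For a $C^*$-correspondence $X$ over a $C^*$-algebra $A$, the following are equivalent.
\begin{enumerate}
\item Every $*$-homomorphism from $\cO_X$ to a $C^*$-algebra which is injective on $A$ is injective.
\item Every homomorphism $\rho$ from $\cA_X$ to a normed algebra which is injective on $A$ satisfies $\|x\|^2\le\|\rho(x^*)\|\,\|\rho(x)\|$ for all $x\in\cA_X$.
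\end{enumerate}
\end{theorem}

\begin{proof}
(ii)$\Rightarrow$(i) is clear. Assume (i), which says that every non-zero closed ideal of $\cO_X$ meets $A$. Fix $x\in\cA_X$. We construct increasing separable pairs $(A_n,X_n)$ inside $(A,X)$, generating $C^*$-algebras $\cO^{(n)}$, with $x\in\cA(A_1,X_1)$.

Given the $n$-th pair, choose a countable dense set of positive elements $y\in\cO^{(n)}$ of norm one. For each $y$, the closed ideal of $\cO_X$ generated by $(y-1/2)_+$ contains a non-zero $a_y\in A$. Choose the next pair so large that each $a_y$ lies in $A_{n+1}$ and in the closed ideal of $\cO^{(n+1)}$ generated by $(y-1/2)_+$.

Let $(A',X')$ be the closure of the union of these pairs. A non-zero closed ideal of the $C^*$-algebra that it generates contains an element at distance less than $1/2$ from one of the chosen $y$. So it contains $(y-1/2)_+$, and hence $a_y\in A'$. By Proposition \ref{sep}, the pair $(A',X')$ is topologically free. Lemma \ref{core} and Theorem \ref{general} now give \eqref{main} for $x$.
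\end{proof}

\begin{remark}
By Theorem \ref{CP}, the sufficient conditions for uniqueness in $\cO_X$ found in \cite{MT,CKO,ET} all imply \eqref{main}. In this theorem $\rho$ must be defined on the closed spaces $K_{n,m}$, whereas Theorem \ref{CKUT} needs only finite products of generators. For a general correspondence, we have not proved that $\cA_X$ can be replaced by the $*$-algebra generated by $A$ and $X$.
\end{remark}

\end{document}
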